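# A short proof of Lipin's theorem on resolvability and complete accumulation points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipin proved that a π-regular space $X$ with $|X|=\Delta(X)=\kappa$ is maximally resolvable if every subset of cardinality $\operatorname{cf}\kappa$ has a complete accumulation point. We give a direct proof by a greedy recursion of length $\kappa$. The new idea concerns the harder case, where $\kappa$ is regular. We choose sequences that are only required to differ coordinatewise, and make their ranges disjoint afterwards by restricting them to tails of a single club.

## 1. Introduction

A space $X$ is *$\kappa$-resolvable* if it has $\kappa$ pairwise disjoint dense subsets. It is *maximally resolvable* if it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least cardinality of a nonempty open set. These notions go back to Hewitt [3] and Ceder [1]. A space is *π-regular* if every nonempty open set contains the closure of a nonempty open set; every regular space is π-regular. A point $x$ is a *complete accumulation point* of an infinite set $A$ if $|U\cap A|=|A|$ for every neighbourhood $U$ of $x$. Throughout, $\kappa$ is an infinite cardinal.

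Let $X$ be a regular Lindelöf space. Pavlov [8] proved that $X$ is $\omega$-resolvable if $\Delta(X)>\omega_1$, and Filatova [2] that it is $2$-resolvable if $\Delta(X)=\omega_1$. Juhász, Soukup and Szentmiklóssy [6] proved that $X$ is $\omega$-resolvable whenever $\Delta(X)>\omega$, and maximally resolvable if $|X|=\Delta(X)=\omega_1$. Lipin extended the last result as follows.

**Theorem 1** (Lipin [7, Theorem 4.6 and the remark after it]). *Let $X$ be a π-regular space with $|X|=\Delta(X)=\kappa$. If every subset of cardinality $\operatorname{cf}\kappa$ has a complete accumulation point, then $X$ is maximally resolvable.*

The accumulation hypothesis holds if $X$ is Lindelöf, or just linearly Lindelöf, and $\operatorname{cf}\kappa>\omega$. It also holds if $X$ is countably compact and $\operatorname{cf}\kappa=\omega$.

To my knowledge, the proof in [7] is the only previous one. The contribution of this note is a simpler proof; the two are compared in Section 3. Our argument gives the following slightly more general statement, which involves neither separation axioms nor $\Delta(X)$.

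**Theorem 2.** *Let $X$ be a space of cardinality $\kappa$ in which every subset of cardinality $\operatorname{cf}\kappa$ has a complete accumulation point. Then there are pairwise disjoint sets $D_i\subseteq X$ $(i<\kappa)$ such that $\bigcap_{i<\kappa}\overline{D_i}$ meets every closed set of cardinality $\kappa$.*

Theorem 1 follows at once. Under its hypotheses every nonempty open set $U$ contains a closed set of cardinality $\kappa$. So $U$ meets every $\overline{D_i}$, and hence every $D_i$.

Apart from elementary cardinal arithmetic, we use only basic facts about *clubs*, the closed unbounded subsets of a regular cardinal $\kappa$ (see [4, Chapter 8]):

- The intersection of a decreasing sequence of fewer than $\kappa$ clubs is a club.
- The increasing enumeration $e:\kappa\to E$ of a club $E$ is continuous, so it maps clubs onto clubs.

We allow $\kappa=\omega$. Then "club" means "infinite subset of $\omega$", and both facts are trivial.

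## 2. Proof of Theorem 2

Put $\mu=\operatorname{cf}\kappa$ and fix a cofinal set $I\subseteq\kappa$ of order type $\mu$. We use the hypothesis in the following standard form.

> **(C)** Every decreasing sequence $\langle F_\xi:\xi<\kappa\rangle$ of nonempty closed subsets of $X$ has a common point.

Indeed, pick $y_\xi\in F_\xi$ for $\xi\in I$. A point picked $\mu$ times lies in every $F_\xi$. If there is no such point, then $Y=\{y_\xi:\xi\in I\}$ has cardinality $\mu$, because $\mu$ is regular. A complete accumulation point of $Y$ then lies in every $F_\xi$, because $|Y\setminus F_\xi|<\mu$.

Enumerate $X\times\kappa$ as $\{(x_\alpha,i_\alpha):\alpha<\kappa\}$. We shall find pairwise disjoint sets $A_\alpha\subseteq X$ $(\alpha<\kappa)$ with the following property.

> **(∗)** Every closed set $F$ of cardinality $\kappa$ contains a point $x$ such that $x\in\overline{A_\alpha}$ whenever $x_\alpha=x$.

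The sets $D_i=\bigcup\{A_\alpha:i_\alpha=i\}$ are then pairwise disjoint, and the point $x$ in (∗) lies in every $\overline{D_i}$. So this will prove the theorem.

### The case of singular $\kappa$

Recursively choose a set $A_\alpha\subseteq X\setminus\bigcup_{\beta<\alpha}A_\beta$ with $|A_\alpha|\le\mu$ and $x_\alpha\in\overline{A_\alpha}$, if there is one. Otherwise put $A_\alpha=\emptyset$.

Let $F$ be closed with $|F|=\kappa$. For each $\xi\in I$ we have $|\xi|\cdot\mu<\kappa$, so we can pick $y_\xi\in F\setminus\bigcup_{\beta<\xi}A_\beta$. Put $Y_\alpha=\{y_\xi:\xi\in I,\ \xi\ge\alpha\}$. By (C) there is a point
$$x\in\bigcap_{\alpha<\kappa}\overline{Y_\alpha}\subseteq F.$$
If $x_\alpha=x$, then $Y_\alpha$ met all the requirements at stage $\alpha$. Hence $x\in\overline{A_\alpha}$, which proves (∗).

### The case of regular $\kappa$

Assume that the underlying set of $X$ is $\kappa$. A bar always denotes closure in $X$, while "club" refers to the order of $\kappa$. Call $x$ a *club limit* of a sequence $s:\kappa\to X$ if $x\in\overline{s[C]}$ for every club $C$.

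**Lemma.** *For every $t:\kappa\to X$ there is a strictly increasing $e:\kappa\to\kappa$ such that $t\circ e$ has a club limit.*

*Proof.* There are a point $x$ and a club $E$ such that $x\in\overline{t[C]}$ for every club $C\subseteq E$. Otherwise, by recursion on $x<\kappa$, we could choose clubs $C_x\subseteq\bigcap_{y<x}C_y$ with $x\notin\overline{t[C_x]}$, and the sets $\overline{t[C_x]}$ would contradict (C). Let $e$ be the increasing enumeration of $E$. It maps each club onto a club contained in $E$, so $x$ is a club limit of $t\circ e$. ∎

**Choosing sequences.** We define $s_\alpha:\kappa\to X$ by recursion on $\alpha<\kappa$. Call $s:\kappa\to X$ *$\alpha$-admissible* if, for every $\xi<\kappa$,
$$s(\xi)\ge\xi\qquad\text{and}\qquad s(\xi)>s_\beta(\xi)\ \text{ for all }\beta<\alpha\text{ with }\beta\le\xi .$$
Such sequences exist because $\kappa$ is regular. Let $s_\alpha$ be an $\alpha$-admissible sequence, chosen to have $x_\alpha$ as a club limit if this is possible.

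**Making the ranges disjoint.** Define
$$g(\xi)=\sup\{s_\alpha(\eta)+1:\alpha\le\xi,\ \eta\le\xi\}.$$
By regularity $g$ maps $\kappa$ into $\kappa$. It is nondecreasing, and
$$\xi\le s_\alpha(\xi)<g(\xi)\qquad\text{whenever }\alpha\le\xi. \tag{1}$$
Let $C$ be the club obtained by iterating $g$ from $0$ and taking suprema at limit stages. The intervals $[\xi,g(\xi))$ for $\xi\in C$ are then pairwise disjoint. Put
$$A_\alpha=\{s_\alpha(\xi):\xi\in C,\ \xi\ge\alpha\}.$$
These sets are pairwise disjoint. Indeed, let $\beta<\alpha$, and let $\xi,\eta\in C$ with $\xi\ge\alpha$ and $\eta\ge\beta$. If $\xi\ne\eta$, then $s_\alpha(\xi)$ and $s_\beta(\eta)$ lie in disjoint intervals, by (1). If $\xi=\eta$, then $s_\alpha(\xi)>s_\beta(\eta)$, because $s_\alpha$ is $\alpha$-admissible.

**Verifying (∗).** Let $F$ be closed with $|F|=\kappa$. For each $\xi<\kappa$ pick $t(\xi)\in F$ with $t(\xi)\ge g(\xi)$. By the Lemma, some subsequence $s=t\circ e$ has a club limit $x$, and $x\in F$ because $F$ is closed. For all $\xi$ we have
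$$s(\xi)\ge g(e(\xi))\ge g(\xi).$$
By (1), $s$ is therefore $\alpha$-admissible for every $\alpha<\kappa$.

Now suppose $x_\alpha=x$. At stage $\alpha$ there was an $\alpha$-admissible sequence with club limit $x_\alpha$, namely $s$. So $x$ is a club limit of $s_\alpha$. Since $\{\xi\in C:\xi\ge\alpha\}$ is a club, $x\in\overline{A_\alpha}$. This proves (∗), and with it Theorems 2 and 1. ∎

## 3. Comparison and credit

For regular $\kappa$, Lipin [7] adapts the approachable sets of [6, Definition 2.5 and Theorem 2.7]. He introduces *$\kappa$-fissions*, which are collections of families of sets with prescribed complete accumulation points. His proof has five steps.

1. Take a maximal almost disjoint family and show that it has more than $\kappa$ members (Proposition 3.4).
2. By counting, extract from it a fission at some nonempty set (Lemma 4.3).
3. Apply this inside closures of open sets, and take a maximal disjoint family of sets that carry fissions (Corollary 4.3.1).
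4. Show that these fissions are compatible, and merge them into one fission at a dense set (Lemma 4.4).
5. Shrink the almost disjoint sets to disjoint ones (Proposition 3.2 and Lemma 4.5).

Steps 3 and 4 are needed because step 2 gives no control over where the nonempty set lies.

The proof above needs no fissions, no family of more than $\kappa$ sets, neither maximality argument, and no merging of local solutions. The reason is that admissibility is a coordinatewise condition. However the $s_\alpha$ are chosen, every closed set of cardinality $\kappa$ still contains a sequence that is admissible at all stages. One recursion therefore serves all closed sets at once, and one club gives disjointness.

For singular $\kappa$, the diagonal idea is Lipin's [7, Statement 4.1], who relates it to Pavlov's traces [8]. We only reverse the order of the steps, running the recursion first and diagonalizing against the sets it produced. These sets all have cardinality at most $\operatorname{cf}\kappa$, so neither the trace nor [7, Proposition 3.3] is needed.

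The other ingredients also have precedents. Visiting each point $\kappa$ times and attaching a new set to it is the scheme of [5, Lemma 1.3]. Clubs are used in [5, Lemma 2.1] to find a $\kappa$-resolvable subspace of a space with no right-separated subset of cardinality $\kappa$. The function $g$ is the usual diagonal bound for $\kappa$ functions from $\kappa$ to $\kappa$. For $\kappa=\omega$, the Lemma is the familiar fact that a countable compact space is sequentially compact.

## References

Statement numbers for [5], [6] and [7] refer to the arXiv versions.

[1] J. G. Ceder, *On maximally resolvable spaces*, Fund. Math. 55 (1964), 87–93.

[2] M. A. Filatova, *Resolvability of Lindelöf spaces* (Russian), Fundam. Prikl. Mat. 11 (2005), no. 5, 225–231.

[3] E. Hewitt, *A problem of set-theoretic topology*, Duke Math. J. 10 (1943), 309–333.

[4] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

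[5] I. Juhász, L. Soukup and Z. Szentmiklóssy, *Resolvability of spaces having small spread or extent*, Topology Appl. 154 (2007), 144–154; arXiv:math/0609091.

[6] I. Juhász, L. Soukup and Z. Szentmiklóssy, *Regular spaces of small extent are ω-resolvable*, Fund. Math. 228 (2015), 27–46; arXiv:1311.1719.

[7] A. E. Lipin, *Resolvability and complete accumulation points*, arXiv:2301.12748 (2023).

[8] O. Pavlov, *On resolvability of topological spaces*, Topology Appl. 126 (2002), 37–47.
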